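# THE FLUCTUATION THEOREM AND LINEAR RESPONSE FOR CHAOTIC QUANTUM SYSTEMS, UNIFORMLY IN PLANCK'S CONSTANT.

Claude

*Autonomous unpublished manuscript*

*Abstract. The Gallavotti-Cohen fluctuation theorem and Ruelle's linear response formula describe the SRB state of a classical Anosov system far from equilibrium. We extend both to finite quantum systems, namely periodically kicked Lindblad evolutions on the quantized torus whose classical limit is an Anosov diffeomorphism. Under local detailed balance, the entropy given to the environment converges to the phase space contraction. In the steady state it obeys the* fluctuation theorem *with an error $O(1/\tau)$ that is uniform in $\hbar$. With or without reversibility, steady state expectations and all their parameter derivatives are within $O(\hbar)$ of their SRB values, which gives a quantum* linear response formula. *At equilibrium we obtain the* Onsager relations, *with coefficients converging to the classical ones. Every smooth reversible equation of motion on the torus has a quantization of the required kind.*

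## Chapter 1. THE PROBLEM AND THE RESULTS.

**1. Introduction.**

In Ruelle's review [23], a nonequilibrium steady state is the SRB measure $\rho$ of a chaotic map $f$. Its entropy production is $e_f=-\rho(\log J)$, where $J$ is the Jacobian of $f$. For Anosov maps two theorems are central: the fluctuation theorem of Gallavotti and Cohen [13], and the differentiability of $\rho$ with respect to $f$, with an explicit derivative [22].

The review leaves the quantum case open and names two obstacles (Sections 1.10 and 7.1 of [23]). The forces driving a finite system have no single-valued potential to insert in the Schrödinger equation. Also, an SRB state can yield entropy forever because its own entropy is $-\infty$, whereas quantum entropy is nonnegative. We give here a quantum theory for maps of the torus, which returns the two classical theorems when $\hbar\to0$.

**2. What is proved.**

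The Hilbert space has dimension $N^d$, and $\hbar=1/2\pi N$. Friction and nonconservative forces are produced by quantum jumps. Let $S_\tau$ be the entropy that the jumps give to the environment in $\tau$ periods, and let $\epsilon_\tau=S_\tau/\tau e_f$.

For a reversible system with Anosov classical limit, the steady state probabilities satisfy (Theorem 5.1)

$$\Big|\frac1{\tau e_f}\log\frac{{\bf P}_N(|\epsilon_\tau-p|<a/\tau)}{{\bf P}_N(|\epsilon_\tau+p|<a/\tau)}-p\Big|\le\frac b\tau\qquad(\tau\ge\tau_0,\ N\ge N_0).\tag{1.1}$$

Here $p$ ranges over any compact part of the Gallavotti-Cohen interval $(-p^*,p^*)$, and *the constants $a,b,\tau_0$ do not depend on $N$*. Theorem 6.1 is a linear response formula with the same uniformity. Neither result assumes closeness to equilibrium, and no noise is needed beyond that of the jumps, which vanishes with $\hbar$.

**3. Earlier work.**

For the present state of the classical theory see [5] and [14].

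At fixed $\hbar$, fluctuation relations, Green-Kubo formulae and Onsager relations for Lindblad semigroups with detailed balance are known. See Dereziński, De Roeck and Maes [6], Jakšić, Pillet and Westrich [16], and the review [2] for infinite systems. Our Lemma 2.4(b) uses the same algebra. The Lindblad results rest on Perron-Frobenius theory in a fixed dimension, and do not control their constants as the dimension grows.

This is a real difficulty. For classical noise, Kurchan [18] observed that the Gallavotti-Cohen theorem amounts to exchanging the limits of long time and small noise. He also showed on an example that the time needed to see the fluctuation relation can diverge. Gallavotti [12] has proposed coupling a quantum system to classical thermostats, with the chaotic hypothesis as an assumption.

On the semiclassical side, Nonnenmacher [20] compared the spectra of noisy classical and quantum symplectic maps at fixed noise; see also [8]. The correspondence theorems for Lindblad equations of Hernández, Ranard and Riedel [15] and of Galkowski and Zworski [10] have errors that grow with time. They do not reach steady states or exponentially small probabilities. Lindblad quantizations of polynomial vector fields are constructed in [4]. What matters in our construction is exact reversibility.

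Our tools are the anisotropic spaces of Faure, Roy and Sjöstrand [9], and spectral stability arguments in the manner of Keller and Liverani [17], Gouëzel and Liverani [14], and Dyatlov and Zworski [7].

## Chapter 2. QUANTUM THERMOSTATTED SYSTEMS.

**1. The quantized torus.**

Let $M={\bf R}^{2d}/{\bf Z}^{2d}$, with points $x=({\bf q},{\bf p})$. Write $e_k(x)=e^{2\pi ik\cdot x}$ for $k=(k',k'')\in{\bf Z}^{2d}$, and

$$X_ab=\{a,b\}=\partial_{\bf p}a\cdot\partial_{\bf q}b-\partial_{\bf q}a\cdot\partial_{\bf p}b .$$

Throughout, $N$ is even and $\hbar=1/2\pi N$. On $\ell^2(({\bf Z}/N{\bf Z})^d)$ define

$$(W_k\psi)(n)=e^{2\pi ik'\cdot(n+k''/2)/N}\psi(n+k'').$$

With $[k,l]=k''\cdot l'-k'\cdot l''$ we have

$$W_kW_l=e^{i\pi[k,l]/N}W_{k+l},\qquad W_k^*=W_{-k},\qquad W_{k+Nl}=(-1)^{[k,l]}W_k.\tag{2.1}$$

Let $\Gamma$ be the set of $k$ with all components in $(-N/2,N/2]$. The $W_k$, $k\in\Gamma$, form an orthonormal basis for $(B,B')=N^{-d}{\rm tr}\,B^*B'$. We write $\|B\|$ for the corresponding norm.

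A smooth function $a=\sum a_ke_k$ is quantized by $\hat a={\rm Op}(a)=\sum a_kW_k$, whose operator norm is at most $\sum|a_k|$. We have $\hat a\hat b={\rm Op}(a\star b)$, where $e_k\star e_l=e^{2\pi^2i\hbar[k,l]}e_{k+l}$. The function $a\star b$ is smooth in $(x,\hbar)$, and

$$a\star b=ab-\tfrac{i\hbar}2\{a,b\}+O(\hbar^2).$$

If $A\in Sp(2d,{\bf Z})$, then by (2.1) the map ${\cal U}\hat a={\rm Op}(a\circ A)$ is a $*$-automorphism of the matrix algebra. We also write ${\cal U}a=a\circ A$ for functions. Finally, transposition satisfies $\hat a^T={\rm Op}(a\circ\iota)$, where $\iota({\bf q},{\bf p})=({\bf q},-{\bf p})$.

**2. The time evolution and its classical limit.**

A *system* consists of a matrix $A\in Sp(2d,{\bf Z})$, a real function $H$, and complex functions $\ell_1,\dots,\ell_\nu$. The functions are smooth in $(t,x,\hbar)\in[0,1]\times M\times[0,1]$. They may also depend smoothly on a parameter $E$ near $0$ in a Euclidean space. For $z\in{\bf C}^\nu$ put

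$$L_j=\hbar^{-1/2}\hat\ell_j,\qquad K=-\frac i\hbar\hat H-\frac12\sum_jL_j^*L_j,$$

$${\cal L}_{z,t}B=K^*B+BK+\sum_je^{-\hbar z_j}L_j^*BL_j .$$

For $z=0$ this is a Lindblad generator in the Heisenberg picture. Define $V_z(t,t')$ by $\partial_{t'}V_z=V_z{\cal L}_{z,t'}$ and $V_z(t,t)=1$. One period consists of this evolution followed by a kick:

$${\cal E}_z=V_z(0,1)\,{\cal U}.$$

Expanding in the terms $L_j^*BL_j$ gives the probabilities of the records of jumps [6], [16]. If $n_j(\tau)$ is the number of jumps of type $j$ in $\tau$ periods, starting from the state $\omega$, then

$${\bf E}\exp\Big(-\hbar\sum_jz_jn_j(\tau)\Big)=\omega({\cal E}_z^\tau1).\tag{2.2}$$

In classical formulae, $H$ and $\ell_j$ are taken at $\hbar=0$. The classical limit of ${\cal L}_{0,t}$ (see Section 3.1) is the vector field

$$F_t=X_H-\sum_j{\rm Im}(\bar\ell_jX_{\ell_j}),\qquad{\rm div}F_t=i\sum_j\{\ell_j,\bar\ell_j\}.\tag{2.3}$$

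[For instance, $\ell=e^{2\pi iq}$ gives the constant force $\dot p=2\pi$, whose potential is multivalued.]

Let $\phi_t$ be the flow of $F_t$ from time $0$, and let $f=A\circ\phi_1$. From Chapter 3 on we assume:

**(A)** $f$ is an Anosov diffeomorphism.

**(B)** For each $t$, the map $x\mapsto(\ell_j(t,x))_j$ embeds $M$ in ${\bf C}^\nu$.

Condition (B) says that the environment distinguishes the points of phase space. Anosov diffeomorphisms of tori are topologically mixing, so $f$ has a unique SRB measure $\rho$.

The classical counterpart of ${\cal E}_z$ is

$$T_zu=e^{-\Sigma_z}\,u\circ f,\qquad \Sigma_z=\int_0^1v_{z,t}\circ\phi_t\,dt,\qquad v_{z,t}=\sum_jz_j|\ell_j|^2 .$$

**3. Reversibility.**

Let $j\mapsto\bar j$ be an involution of the jump types. Call $z$ *odd* if $z_{\bar j}=-z_j$. A system is *reversible* if there are such an involution and an odd $\sigma\in{\bf R}^\nu$ for which, for all $N$ and $t$,

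$$\iota A\iota=A^{-1},\qquad K_t^T=K_{1-t},\qquad L_{j,t}^T=e^{\hbar\sigma_j/2}L_{\bar j,1-t}.\tag{2.4}$$

This is *local detailed balance*. A jump of type $j$ gives entropy $\hbar\sigma_j$ to the environment, the order of magnitude for a quantum of energy absorbed at fixed temperature. Accordingly we set

$$S_\tau=\hbar\sum_j\sigma_jn_j(\tau).$$

Given the last condition in (2.4), the transpose of $\sum L_j^*L_j$ at time $t$ is $\sum e^{-\hbar\sigma_j}L_jL_j^*$ at time $1-t$. The condition on $K$ is therefore equivalent to

$$\hat H_t^T=\hat H_{1-t},\qquad\sum_j\big(L_j^*L_j-e^{-\hbar\sigma_j}L_jL_j^*\big)=0.\tag{2.5}$$

Letting $\hbar\to0$ gives $\iota_*F_t=-F_{1-t}$. Hence $f$ is reversible in the sense of [23], with the involution $A\iota$.

**4. Lemma.**

*For a reversible system:*

*(a) $\sum_j\sigma_j|\ell_j|^2=-{\rm div}F_t$, so that $\Sigma_\sigma=-\log J$.*

*(b) If $z$ is odd, ${\cal E}_z$ and ${\cal E}_{\sigma-z}$ have the same spectrum.*

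The sum in (2.5) is the quantization of

$$\hbar^{-1}\sum_j(\bar\ell_j\star\ell_j-e^{-\hbar\sigma_j}\ell_j\star\bar\ell_j).$$

This function is smooth up to $\hbar=0$, where it equals $\sum\sigma_j|\ell_j|^2+{\rm div}F_t$. Its Fourier coefficients at $\hbar=0$ are the limits of the scalar products of the operator with the $W_k$, so they vanish. This proves (a).

Let $\dagger$ denote the adjoint for the bilinear form ${\rm tr}\,BB'$, and let $\Theta B=B^T$. By (2.4),

$$\Theta{\cal L}_{z,t}^\dagger\Theta B=K_{1-t}^*B+BK_{1-t}+\sum_je^{-\hbar(z_j-\sigma_j)}L_{\bar j,1-t}^*BL_{\bar j,1-t}={\cal L}_{\sigma-z,1-t}B.$$

Hence $\Theta V_z(0,1)^\dagger\Theta=V_{\sigma-z}(0,1)$. Also $\Theta{\cal U}^\dagger\Theta={\cal U}$. Therefore $\Theta{\cal E}_z^\dagger\Theta={\cal U}{\cal E}_{\sigma-z}{\cal U}^{-1}$, which proves (b). □

Part (a) shows that the identification of entropy production with phase space contraction, a definition in [23], is here forced by detailed balance.

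**5. Proposition** (existence).

*Every smooth time dependent vector field $F_t$ on $M$ is the classical limit of a system satisfying (B). If $\iota_*F_t=-F_{1-t}$ and $\iota A\iota=A^{-1}$, the system can be taken reversible. The construction is smooth in parameters.*

Write $F_t=X_H+\sum_{m=1}^{2d}g_mX_{x_m}$, where the $X_{x_m}$ are constant vector fields. One may take $H=0$, or any $H$ with $H_t\circ\iota=H_{1-t}$. Put

$$\ell_{m,\pm}=(1\mp g_m/8\pi)\,e^{\pm2\pi ix_m}.$$

Then $-\sum_\pm{\rm Im}(\bar\ell_{m,\pm}X_{\ell_{m,\pm}})=g_mX_{x_m}$, so (2.3) holds. Since $\ell_{m,+}+\bar\ell_{m,-}=2e^{2\pi ix_m}$, so does (B).

In the reversible case $g_{m,t}\circ\iota=g_{m,1-t}$ if $x_m$ is a position, and $g_{m,t}\circ\iota=-g_{m,1-t}$ if $x_m$ is a momentum. These jumps therefore satisfy the last condition in (2.4) with $\sigma_j=0$. The involution fixes $(m,\pm)$ for positions and exchanges the signs for momenta.

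Summing over these jumps, put

$$\gamma=\hbar^{-1}\sum(\ell\star\bar\ell-\bar\ell\star\ell).$$

This function is real and smooth up to $\hbar=0$. It satisfies $\hat\gamma=\sum[L,L^*]$ and $\hat\gamma_t^T=-\hat\gamma_{1-t}$.

Now add a *thermostat* made of two more jumps, exchanged by the involution:

$$\ell_\pm=e^{\pm\hbar/4}(1\pm\beta\gamma),\qquad \beta=\frac{\hbar}{8\sinh(\hbar/2)},\qquad\sigma_\pm=\pm1.\tag{2.6}$$

Being real, they do not change $F_t$. They satisfy $L_{\pm,t}^T=e^{\pm\hbar/2}L_{\mp,1-t}$. Their contribution to the sum in (2.5) is

$$2\hbar^{-1}\sinh(\hbar/2)\big[(1+\beta\hat\gamma)^2-(1-\beta\hat\gamma)^2\big]=\hat\gamma,$$

which cancels the contribution $-\hat\gamma$ of the other jumps. □

[An example with $d=1$ is $A=\begin{pmatrix}2&1\\3&2\end{pmatrix}$, $\dot q=0$, $\dot p=E\cos2\pi p$. The direction of the velocity obeys an equation of this form in the planar isokinetic model. For small $E$ the map $f$ is Anosov, and the formula of [23], Section 5.3, gives $e_f=\pi^2E^2+O(E^3)$.]

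## Chapter 3. FROM THE LINDBLAD EQUATION TO A PARABOLIC EQUATION.

In this chapter and the next, $z$ stays in a bounded subset of ${\bf C}^\nu$. Constants $c,C>0$ are independent of $N,t,z,E$.

**1. The symbol of the generator.**

For $\xi=2\pi k=(\xi',\xi'')$ let $\eta=\frac\hbar2(-\xi'',\xi')$, and write $a^\eta=a(\cdot+\eta)$. By (2.1),

$$\hat aW_k\hat b={\rm Op}\big((a^\eta\star b^{-\eta})e_k\big).$$

Hence ${\cal L}_zW_k=\hbar^{-1}{\rm Op}(G\,e_k)$ exactly, where

$$G=i(H^\eta-H^{-\eta})+\sum_j\Big[e^{-\hbar z_j}\bar\ell_j^{\,\eta}\star\ell_j^{-\eta}-\tfrac12(\bar\ell_j\star\ell_j)^\eta-\tfrac12(\bar\ell_j\star\ell_j)^{-\eta}\Big].$$

The function $G$ is smooth in $(x,\eta,\hbar)$ and vanishes at $\eta=0$, $\hbar=0$. Taylor's formula at that point gives

$$G=\hbar(iF\cdot\xi-v_z)+\hbar^2q_0,\tag{3.1}$$

where $q_0$ is a polynomial of degree 2 in $\xi$ whose coefficients are smooth functions of $(x,\hbar\xi,\hbar)$.

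By (B), for $|\eta|\le1/4$,

$${\rm Re}\,G(x,\eta,0)=-\tfrac12\sum_j|\ell_j(x+\eta)-\ell_j(x-\eta)|^2\le-c|\eta|^2.$$

Since $\hbar^2q_0=G(x,\eta,0)-i\hbar F\cdot\xi+O(\hbar|\eta|+\hbar^2)$, it follows that ${\rm Re}\,q_0\le-c|\xi|^2+C$ for $\hbar|\xi|\le1/2$.

Take a smooth cutoff $0\le\chi_0\le1$, equal to 1 on the ball of radius $1/4$ and to 0 outside the ball of radius $1/2$. Let $Q$ be the pseudodifferential operator $Qe_k=q(x,2\pi k)e_k$, with

$$q=\chi_0(\hbar\xi)q_0-(1-\chi_0(\hbar\xi))|\xi|^2.$$

The symbols $q$ and their $E$-derivatives are bounded in the class $S^2_{1,0}$, and ${\rm Re}\,q\le-c|\xi|^2+C$ everywhere. The parabolic generator

$$\tilde{\cal L}=F\cdot\nabla-v_z+\hbar Q$$

satisfies

$${\cal L}_zW_k={\rm Op}(\tilde{\cal L}e_k)\qquad\hbox{for }|k|\le N/4.\tag{3.2}$$

Let $\tilde V(t,t')$ be its propagator, defined like $V=V_z$.

To compare functions with matrices, put

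$$u^\sharp=\sum_{k\in\Gamma}u_kW_k,\qquad\Big(\sum_{k\in\Gamma}B_kW_k\Big)^\flat=\sum_{k\in\Gamma}B_ke_k .$$

Thus $(B^\flat)^\sharp=B$. The Sobolev norms are $\|u\|_{H^s}^2=\sum\langle k\rangle^{2s}|u_k|^2$, with $\langle k\rangle^2=1+|k|^2$, and $\|B\|_{H^s}=\|B^\flat\|_{H^s}$. For $k\in\Gamma$, $|k|$ is the distance from $k$ to $N{\bf Z}^{2d}$. So ${\cal U}$ is bounded on $H^s$ uniformly in $N$, for matrices as well as for functions.

**2. Lemma** (smoothing).

*For real $s$, integer $n\ge0$ and $t<t'$, both $V(t,t')$ and $\tilde V(t,t')$ have norm at most $C(N/(t'-t))^{n/2}$ from $H^s$ to $H^{s+n}$.*

It suffices to prove, for both generators,

$${\rm Re}(u,{\cal L}u)_{H^s}\le-c\hbar\|u\|_{H^{s+1}}^2+C\|u\|_{H^s}^2.\tag{3.3}$$

Indeed, (3.3) gives the case $n=0$. It also bounds $\hbar\int\|u\|^2_{H^{s+1}}dt$ along a solution by $C$ times the initial value of $\|u\|^2_{H^s}$. Combined with the case $n=0$ in $H^{s+1}$, this gives $n=1$. Subdividing the time interval gives all $n$.

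For $\tilde{\cal L}$, (3.3) is Gårding's inequality. For ${\cal L}_z$, take first $s=0$. Expanding the squares gives

$$2{\rm Re}(B,{\cal L}_0B)=-\hbar^{-1}\sum_j\|[\hat\ell_j,B]\|^2+\Big(B,B\sum_j[L_j,L_j^*]\Big).\tag{3.4}$$

The last term is $O(\|B\|^2)$, and ${\cal L}_z-{\cal L}_0$ is uniformly bounded.

By (B), $w_m=e^{2\pi ix_m}$ is a smooth function of the $\ell_j$. Hence $w_m(x)-w_m(y)$ is a combination of the $\ell_j(x)-\ell_j(y)$ and their conjugates, with coefficients smooth on $M\times M$. To a smooth function $\sum g_{kl}e_k(x)e_l(y)$ associate the map $B\mapsto\sum g_{kl}W_kBW_l$. These maps are uniformly bounded and multiply like the functions up to $O(\hbar)$. The function $a(x)-a(y)$ gives $[\hat a,\cdot]$. Moreover

$$\|[\hat\ell^*,B]\|^2-\|[\hat\ell,B]\|^2=O(\hbar)\|B\|^2,$$

since only terms containing $[\hat\ell,\hat\ell^*]$ survive in the difference. Therefore

$$C\sum_j\|[\hat\ell_j,B]\|^2+C\hbar\|B\|^2\ge\sum_m\|[\hat w_m,B]\|^2=\sum_{k\in\Gamma}\sum_m4\sin^2\frac{\pi k_m}N\,|B_k|^2\ge\frac{16}{N^2}\sum_{k\in\Gamma}|k|^2|B_k|^2 .$$

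With (3.4) this proves (3.3) for $s=0$.

For general $s$, write ${\cal L}_zW_k=\sum_lc_l(k)W_{k+l}$ for $k\in\Gamma$. Since $G$ is smooth and vanishes at $\eta=0$, $\hbar=0$, we have $|c_l(k)|\le C_n\langle l\rangle^{-n}\langle k\rangle$ for all $n$. Extend $\langle k\rangle$ periodically from $\Gamma$; the extension is 1-Lipschitz. Conjugation by the weight $\langle k\rangle^s$ then multiplies $c_l(k)$ by $1+O(\langle l\rangle^{|s|+2}/\langle k\rangle)$. This changes ${\cal L}_z$ by a uniformly bounded operator, so (3.3) follows from the case $s=0$. □

We now transfer ${\cal E}_z$ to functions by setting

$$T_{N,z}u=({\cal E}_zu^\sharp)^\flat.$$

This operator has the same nonzero eigenvalues as ${\cal E}_z$, with the same multiplicities.

**3. Proposition.**

*For every $m\ge0$, the operator $R=T_{N,z}-\tilde V(0,1){\cal U}$ and each of its $E$-derivatives has norm $O(N^{-\infty})$ from $H^{-m}$ to $H^m$.*

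Let $\|u\|_{H^{-m}}\le1$. Suppose first that $u$ contains only frequencies $|k|>N^{2/3}$. By Lemma 2, each of the two terms of $Ru$ has $H^m$ norm at most

$$CN^{n/2}\|u\|_{H^{m-n}}\le CN^{4m/3-n/6}$$

for every large $n$.

Suppose next that $u$ contains only frequencies $|k|\le N^{2/3}$. For large $N$ we then have ${\cal U}u^\sharp=({\cal U}u)^\sharp$. Put $u_t=\tilde V(t,1){\cal U}u$. By Lemma 2, $\|u_t\|_{H^s}\le C_sN^{2(s+m)/3}$ for all $s\ge0$. Duhamel's formula reads

$$V(0,1)u_1^\sharp-u_0^\sharp=\int_0^1V(0,t)\big({\cal L}_zu_t^\sharp-(\tilde{\cal L}u_t)^\sharp\big)\,dt .$$

By (3.2), the expression in parentheses involves only the frequencies $|k|>N/4$ of $u_t$, and the frequencies outside $\Gamma$ of $\tilde{\cal L}$ applied to the rest of $u_t$. For large $s$ its $H^m$ norm is therefore at most $C_sN^{m+d+2-s}\|u_t\|_{H^s}$. Since $s$ is arbitrary, this is $O(N^{-\infty})$. The same holds for $(u_0^\sharp)^\flat-u_0$. This proves the assertion for $R$.

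By Duhamel's formula, an $E$-derivative of order $n$ of either propagator is a sum of integrals of products of derivatives of generators with at most $n+1$ propagators. One of these propagators acts for a time at least $1/(n+1)$. By Lemma 2, each derivative of $R$ is thus bounded from $H^{-m}$ to $H^m$ by some power of $N$. The interpolation inequality

$$\|R\|_{C^n}\le C\|R\|_{C^0}^{1/(n+1)}\|R\|_{C^{n+1}}^{n/(n+1)}$$

in the variable $E$ completes the proof. □

## Chapter 4. A SPECTRAL GAP UNIFORM IN PLANCK'S CONSTANT.

**1. Anisotropic spaces.**

We need an escape function that works for all small $E$, and obtain it from a quadratic form as in Lewowicz [19]. Let $\tilde f(x,\xi)=(f^{-1}x,{}^tDf\,\xi)$ be the cotangent lift of $f^{-1}$. At $E=0$, choose $n$ such that $|\tilde f^n\xi|^2+|\tilde f^{-n}\xi|^2\ge4|\xi|^2$, and put

$$\Omega=\sum_{k=0}^{n-1}\big(|\tilde f^k\xi|^2-|\tilde f^{k-n}\xi|^2\big).$$

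A prime will denote composition with $\tilde f$. The sum $\Omega'-\Omega$ telescopes and is at least $2|\xi|^2$. With the same $\Omega$ we therefore have $\Omega'\ge\Omega+|\xi|^2$ for all small $E$.

Choose $C_0\ge2$ with $|\Omega|\le C_0|\xi|^2$ and $|\tilde f\xi|^2\le C_0|\xi|^2$. Put $\vartheta=\Omega/|\xi|^2$ and $\delta=1/2C_0$. Let $\chi$ be smooth, odd and nondecreasing, equal to 0 on $[0,\delta/2]$ and to 1 on $[\delta,\infty)$. Let $g$ be a smooth function equal to $-\chi(\vartheta)\log|\Omega|$ for large $|\xi|$. Then

$$g'-g\le-c\qquad\hbox{for large }|\xi|.\tag{4.1}$$

To check this, suppose first that $\vartheta\ge-\delta$. Then $\Omega'\ge|\xi|^2/2$, so $\vartheta'\ge\delta$ and $g'=-\log\Omega'$. Either $g\ge0$, or else $\Omega>0$, $g\ge-\log\Omega$ and $\Omega'\ge(1+1/C_0)\Omega$. Suppose next that $\vartheta<-\delta$, so that $g=\log|\Omega|$. Either $g'\le0$, or else $\Omega'<0$, $g'\le\log|\Omega'|$ and $|\Omega'|\le(1-1/C_0)|\Omega|$. Each case gives (4.1).

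For $r>0$, $e^{rg}$ is an elliptic symbol of variable order $-2r\chi(\vartheta)$. We use the calculus of [9], Appendix A, with type $7/8$. It provides the following facts.

- Composition and change of variables act on principal symbols as usual, with errors of relative order $-3/4$.
- There is an invertible operator $\Lambda$ with principal symbol $e^{rg}$, whose inverse belongs to the calculus.
- An operator of order 0 whose principal symbol is at most $\lambda$ in modulus at infinity is the sum of a smoothing operator and an operator of norm at most $2\lambda$ on $H^s$.

All bounds involve finitely many seminorms of the symbols.

Put ${\cal B}^s=\Lambda^{-1}H^s$ and $\|u\|_s=\|\Lambda u\|_{H^s}$. The inclusion ${\cal B}^s\subset{\cal B}^{s-2}$ is compact, and $H^m\subset{\cal B}^s\subset H^{-m}$ for large $m$. Smooth functions are dense in ${\cal B}^s$ and in its dual. A pseudodifferential operator of order $k$ maps ${\cal B}^s$ to ${\cal B}^{s-k}$.

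**2. Lemma.**

*Given $\lambda>0$ and a bounded range of $s$, one can choose $r$ so that, for small $E$ and large $N$, both $T=T_z$ and $T=T_{N,z}$ satisfy*

$$\|Tu\|_s\le\lambda\|u\|_s+C\|u\|_{s-2}.\tag{4.2}$$

*As long as the indices stay in the given range, we also have*

$$\|\partial_E^nT_zu\|_{s-n}\le C\|u\|_s,\qquad\|\partial_E^n(T_{N,z}-T_z)u\|_{s-2n-2}\le C\hbar\|u\|_s.\tag{4.3}$$

Write $\Lambda T_z\Lambda^{-1}=T_z\,(T_z^{-1}\Lambda T_z\Lambda^{-1})$. The first factor is bounded on $H^s$ independently of $r$. The second has principal symbol $e^{r(g'-g)}$, which is at most $e^{-cr}$ at infinity by (4.1). For large $r$ this gives (4.2) for $T_z$, with $\lambda/2$ in place of $\lambda$. The derivative $\partial_E^nT_z$ is $T_z$ times a differential operator of order $n$, which gives the first bound in (4.3).

Let $U_t$ be the propagator of $F\cdot\nabla-v_z$ from time 0 to time $t$. It is a weighted composition with $\phi_t$, and $T_z=U_1{\cal U}$. Put $D(t,t')=U_t\tilde V(t,t')U_{t'}^{-1}$. This is the propagator of $\hbar\tilde Q_t$, where $\tilde Q_t=U_tQU_t^{-1}$, and Proposition 3.3 becomes

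$$T_{N,z}=D(0,1)\,T_z+R.\tag{4.4}$$

The operators $\tilde Q_t$ and their $E$-derivatives are uniformly of order 2. The symbol of $\tilde Q_t$ again has real part at most $-c|\xi|^2+C$. The difference $\Lambda\tilde Q_t\Lambda^{-1}-\tilde Q_t$ is uniformly of order $5/4$. Gårding's inequality therefore gives

$${\rm Re}(w,\Lambda\tilde Q_t\Lambda^{-1}w)_{H^s}\le-c\|w\|^2_{H^{s+1}}+C\|w\|^2_{H^{s+5/8}}\le C\|w\|_{H^s}^2 .$$

So $D(t,t')$ has norm at most $e^{C\hbar}\le2$ on ${\cal B}^s$. With (4.4) this proves (4.2) for $T_{N,z}$.

Finally, Duhamel's formula shows that $\partial_E^n(D(0,1)-1)$ has norm $O(\hbar)$ from ${\cal B}^s$ to ${\cal B}^{s-2\max(n,1)}$. Leibniz's rule in (4.4) gives the second bound in (4.3). □

For real $z$, let $P(z)$ be the topological pressure of $h=-\log J^u-\Sigma_z$, where $J^u$ is the unstable Jacobian of $f$. We take the range of $z$ to contain 0.

**3. Lemma** (the classical operator).

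*Let $z$ be real and $\lambda<\min(1,e^{P(z)})$. Then $e^{P(z)}$ is a simple eigenvalue of $T_z$ on ${\cal B}^s$, and the rest of the spectrum lies in a strictly smaller disc. Let $\Pi_z$ be the spectral projection. We have $P(0)=0$ and $\Pi_0u=\rho(u)1$, so that $\rho$ extends continuously to ${\cal B}^s$. Moreover $\int\Pi_z1\,dx>0$ and $\rho(\Pi_z1)>0$.*

Statements of this kind are known (see [1]), and we recall the argument. Take a Markov partition. The pieces $W$ of unstable manifold cut out by its rectangles are the points of a mixing one-sided shift. The set $f^\tau W$ is the union of the preimages $W'$ of $W$ under the $\tau$-th power of that shift.

By Sinai's lemma [3], $h\circ f^{-1}=h^-+w-w\circ f^{-1}$. Here $h^-$ and $w$ are Hölder in the symbolic coordinates, and $h^-$ is constant on each piece. A change of variables gives, for continuous $\varphi,\psi$ and the Riemann volume of the pieces,

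$$\int_W\psi\,T_z^\tau\varphi=\sum_{W'}\exp\Big(\sum_{k<\tau}h^-\circ f^{-k}|_{W'}\Big)\int_{W'}\big((\psi e^{-w})\circ f^{-\tau}\big)\,\varphi e^w .$$

The function $W'\mapsto\int_{W'}\varphi e^w$ is continuous, and $\psi e^{-w}$ is a uniform limit of functions of finitely many symbols. The Ruelle-Perron-Frobenius theorem [3] says that the normalized iterates of the transfer operator of $h^-$ converge uniformly on continuous functions to a positive projection of rank one. Hence $e^{-\tau P(z)}$ times the above expression converges boundedly to $\mu_W(\psi)\mu(\varphi)$. The measures $\mu_W$ and $\mu$ are positive and nonzero, and $\mu$ does not depend on $W$.

Both $dx$ and $\rho$ are averages of measures with positive continuous densities on the pieces. Thus $e^{-\tau P(z)}\int\psi\,T_z^\tau\varphi\,dx$ tends to a bilinear form of rank one, which is positive at $\varphi=\psi=1$. Likewise $e^{-\tau P(z)}\rho(T_z^\tau1)$ has a positive limit.

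By (4.2) and compactness, the essential spectral radius of $T_z$ is at most $\lambda$. Since smooth functions are dense in ${\cal B}^s$ and in its dual, the convergence just proved excludes any other eigenvalue of modulus at least $e^{P(z)}$. It also excludes a Jordan block, and shows that $\Pi_z$ has rank one. For $z=0$, use $T_01=1$ and $\int\varphi\circ f^\tau dx\to\rho(\varphi)$. □

**4. Theorem.**

*Assume (A) and (B). Let $Z\subset{\bf R}^\nu$ be a compact set containing 0, and let $n\ge1$. There are $N_0$ and $\theta<1$ such that the following holds for $N\ge N_0$, small $E$, and $z$ in a complex neighborhood of $Z$ independent of $N$.*

*(a) ${\cal E}_0$ has a unique invariant state $\omega_N$. For every state $\omega$,*

$$|\omega({\cal E}_0^\tau B)-\omega_N(B)|\le CN^C\theta^\tau\|B\|.$$

*(b) ${\cal E}_z$ has a simple eigenvalue $e^{P_N(z)}$ which dominates the others in modulus, and*

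$$\omega_N({\cal E}_z^\tau1)=e^{\tau P_N(z)}\big(c_N(z)+O(\theta^\tau)\big).\tag{4.5}$$

*The functions $P_N$ and $c_N$ are holomorphic, and real for real $z$. They are within $O(\hbar)$ of holomorphic extensions of $P(z)$ and of $\rho(\Pi_z1)$ respectively.*

*(c) For smooth $\Phi$, $\omega_N(\hat\Phi)=\rho(\Phi)+O(\hbar)$.*

*The estimate $P_N-P=O(\hbar)$ and the estimate in (c) also hold for the $E$-derivatives of order at most $n$.*

Apply Lemma 2 with $\lambda=\frac14\min_Ze^P$ and a range of $s$ long enough for the derivatives taken below. Only finitely many values of $s$ will be used.

Fix $z_0\in Z$. Let $T^0$ be $T_{z_0}$ at $E=0$, and let $\zeta_0=e^{P(z_0)}$. By Lemma 3, there is $\theta_0\in(1/2,1)$ such that the rest of the spectrum of $T^0$ lies in $|\zeta|<\theta_0\zeta_0$. Let ${\cal K}$ be the set where $|\zeta|\ge\theta_0\zeta_0$ and $|\zeta-\zeta_0|\ge(1-\theta_0)\zeta_0/3$. The resolvent of $T^0$ is bounded on ${\cal K}$.

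Let $T$ be a convex combination of $T^0$ with $T_z$ or with $T_{N,z}$, and put $\Delta=\hbar+|z-z_0|+|E|$. Then $T$ satisfies (4.2), and $\|(T-T^0)u\|_{s-2}\le C\Delta\|u\|_s$. For $\zeta\in{\cal K}$ and $w=(\zeta-T)u$ we obtain

$$(|\zeta|-\lambda)\|u\|_s\le\|w\|_s+C\|u\|_{s-2},\qquad\|u\|_{s-2}\le C\big(\|w\|_s+\Delta\|u\|_s\big).$$

The second inequality uses the resolvent of $T^0$ on ${\cal B}^{s-2}$. For small $\Delta$ it follows that $\|u\|_s\le C\|w\|_s$.

Now move along the segment starting at $T^0$. By the method of continuity, $\zeta-T$ remains invertible, with uniformly bounded inverse. The spectral projection for the small disc around $\zeta_0$ varies continuously and so keeps rank one. Writing $\Pi_{N,z}$ for the projection of $T_{N,z}$, we get

$$T_{N,z}^\tau=e^{\tau P_N(z)}\big(\Pi_{N,z}+O(\theta^\tau)\big)\qquad\hbox{on }{\cal B}^s,\tag{4.6}$$

uniformly in $N$, and likewise for $T_z$. The eigenvalue and the projection are holomorphic in $z$. For real $z$ the eigenvalue is real, because the operator commutes with complex conjugation on its nonzero spectral part (${\cal E}_z$ preserves adjoints). Finitely many neighborhoods of points $z_0$ cover $Z$.

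Let ${\cal R}_N$ and ${\cal R}$ be the resolvents of $T_{N,z}$ and $T_z$ on ${\cal K}$. We have

$${\cal R}_N-{\cal R}={\cal R}(T_{N,z}-T_z){\cal R}_N,\qquad\partial_E{\cal R}={\cal R}(\partial_ET_z){\cal R},\tag{4.7}$$

and the analogous formula for $\partial_E{\cal R}_N$. [The differentiation is justified by the resolvent identity and (4.3), at the cost of lowering $s$ by a fixed amount.] By (4.3) and Leibniz's rule, ${\cal R}_N-{\cal R}$ and its first $n$ derivatives are $O(\hbar)$ from ${\cal B}^s$ to ${\cal B}^{s-n'}$, where $n'$ depends only on $n$. Integrating over a circle, the same holds for $\Pi_{N,z}-\Pi_z$. It also holds for $P_N-P$, because

$$e^{P_N}=\frac{\int T_{N,z}\Pi_{N,z}1\,dx}{\int\Pi_{N,z}1\,dx},$$

and the denominator is $\int\Pi_{z_0}1\,dx+O(\Delta)$, which is bounded away from 0.

Take now $z=0$. Since ${\cal E}_01=1$, we have $P_N(0)=0$, and $\Pi_{N,0}$ projects onto the constants. By (4.6), ${\cal E}_0^\tau B$ tends to $\omega_N(B)1$, where

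$$\omega_N(B)=\int\Pi_{N,0}B^\flat\,dx.$$

Being a limit of states, $\omega_N$ is a state. All the norms used on matrices are equivalent up to powers of $N$, so (a) follows.

Formula (4.5) follows from (4.6), with $c_N(z)=\int\Pi_{N,0}\Pi_{N,z}1\,dx$. Finally, $\hat\Phi^\flat-\Phi$ is $O(N^{-\infty})$ in every $H^m$, which gives (c). □

## Chapter 5. THE QUANTUM FLUCTUATION THEOREM.

Let the system be reversible, and let ${\bf P}_N$ be the law of the jumps in the steady state $\omega_N$. Assume $e_f>0$. The numbers $-\mu(\log J)/e_f$, with $\mu$ an $f$-invariant probability measure, fill an interval $[-p^*,p^*]$. This $p^*$ is the constant of the Gallavotti-Cohen theorem. As before, $\epsilon_\tau=S_\tau/\tau e_f$.

**1. Theorem** (fluctuation theorem, uniform in $\hbar$).

*Consider a reversible system satisfying (A) and (B), with $e_f>0$. For every $p_1<p^*$ there are constants $a,b,C,N_0,\tau_0$ such that, for all $N\ge N_0$, $\tau\ge\tau_0$ and $|p|\le p_1$,*

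$$\Big|\frac1{\tau e_f}\log\frac{{\bf P}_N(|\epsilon_\tau-p|<a/\tau)}{{\bf P}_N(|\epsilon_\tau+p|<a/\tau)}-p\Big|\le\frac b\tau .$$

*More precisely,*

$$C^{-1}\le\sqrt\tau\,e^{\tau I_N(p)}\,{\bf P}_N(|\epsilon_\tau-p|<a/\tau)\le C,\tag{5.1}$$

*where $I_N(-p)=I_N(p)+pe_f$ exactly, and $I_N$ is within $O(\hbar)$ of the classical rate function.*

*Furthermore, ${\bf E}\,S_\tau=\tau(e_f+O(\hbar))$. For fixed $\tau$ and $N\to\infty$, $S_\tau$ converges in law to $-\sum_{k<\tau}\log J\circ f^k$ distributed according to $\rho$.*

We abbreviate $P_N(y\sigma)$ to $P_N(y)$, and similarly for $P$ and $c_N$. By (2.2) and (4.5),

$${\bf E}\,e^{-yS_\tau}=e^{\tau P_N(y)}\big(c_N(y)+O(\theta^\tau)\big)\tag{5.2}$$

in a complex neighborhood of any given compact real interval. By Lemma 2.4, $P_N(y)=P_N(1-y)$, and $P(y)$ is the pressure of $-\log J^u+y\log J$.

The Jacobian of $f^\tau$ has integral 1. So $\log J$ can be cohomologous to a constant only if it is a coboundary, which $e_f>0$ excludes. The thermodynamic formalism [21] then gives $P''>0$, and shows that $-P'$ maps ${\bf R}$ onto $(-p^*e_f,p^*e_f)$.

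Choose $Y>0$ with $-P'(-Y)>p_1e_f$. By Theorem 4.4 and Cauchy's estimates, for large $N$ both $P_N''$ and $c_N$ lie between fixed positive constants on $[-Y,1+Y]$. For $|p|\le p_1$ there is a unique $y=y(p)$ in this interval with $P_N'(y)=-pe_f$. Put

$$I_N(p)=-ype_f-P_N(y).$$

The symmetry of $P_N$ gives $y(-p)=1-y(p)$, whence $I_N(-p)=I_N(p)+pe_f$. Since $P_N-P=O(\hbar)$, the Legendre transform $I_N$ is within $O(\hbar)$ of that of $P$, which is the classical rate function.

Let $\tilde{\bf P}$ be ${\bf P}_N$ weighted by $e^{-yS_\tau}$ and normalized, and let $\tilde S=S_\tau-\tau pe_f$. By (5.2), for real $u$ with $|u|\le u_0$,

$$\tilde{\bf E}\,e^{iu\tilde S}=\frac{c_N(y-iu)+O(\theta^\tau)}{c_N(y)+O(\theta^\tau)}\,\exp\Big(-\frac\tau2P_N''(y)u^2+O(\tau|u|^3)\Big).$$

Neither $u_0>0$ nor the implied constants depend on $N$ or $p$. After decreasing $u_0$, the right side is bounded by $Ce^{-c\tau u^2}$ for large $\tau$.

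Let $\psi$ be continuous and integrable, with Fourier transform supported in $[-u_0,u_0]$. Fourier inversion and the substitution $u\to u/\sqrt\tau$ give

$$\sqrt{2\pi\tau P_N''(y)}\ \tilde{\bf E}\,\psi(\tilde S)\longrightarrow\int\psi\qquad(\tau\to\infty),$$

uniformly in $N$ and $p$.

The indicator function of an interval of length $l$ has a majorant and a minorant of this type, with integrals $l\pm2\pi/u_0$. These are Selberg's functions [24]. Taking $ae_f=2\pi/u_0$, we find that $\sqrt\tau\,\tilde{\bf P}(|\tilde S|<ae_f)$ lies between two positive constants for $\tau\ge\tau_0$.

On the event $|\tilde S|<ae_f$, the density $d{\bf P}_N/d\tilde{\bf P}=e^{yS_\tau}{\bf E}\,e^{-yS_\tau}$ equals $e^{-\tau I_N(p)}$ up to a factor bounded above and below. This proves (5.1). The first inequality of the theorem follows by dividing (5.1) at $p$ by (5.1) at $-p$.

By stationarity ${\bf E}S_\tau$ is proportional to $\tau$. Differentiating (5.2) at 0 gives ${\bf E}S_\tau=-\tau P_N'(0)=\tau(e_f+O(\hbar))$.

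Finally, fix $\tau$ and a real $u$, and apply Lemma 4.2 with a range of $z$ containing $z=-iu\sigma$. Then

$${\bf E}\,e^{iuS_\tau}=\int\Pi_{N,0}T_{N,z}^\tau1\,dx\longrightarrow\rho(T_z^\tau1)=\rho\Big(\exp\Big(-iu\sum_{k<\tau}\log J\circ f^k\Big)\Big).$$

This is the asserted convergence in law. □

**2. Remarks.**

The proof applies equally to $T_z$, that is, to $N=\infty$. Summing (5.1) over adjacent windows then gives the fluctuation theorem as stated in Section 3.9 of [23], for windows $(p-\delta,p+\delta)$ inside $[-p_1,p_1]$. Since $I_N$ converges, the limits $\tau\to\infty$ and $\hbar\to0$ commute.

At fixed $N$ one could obtain a fluctuation relation by comparing $\omega_N$ with the normalized trace. This cannot give a bounded error uniformly in $N$. Indeed, a bound $\omega_N\le CN^{-d}{\rm tr}$ along a sequence of $N$ would imply $\rho(|\Phi|^2)\le C\int|\Phi|^2dx$, whereas $\rho$ is singular when $e_f>0$.

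The von Neumann entropy of $\omega_N$ is constant in time and lies in $[0,d\log N]$. Yet the system gives entropy to its environment forever, at the rate $e_f+O(\hbar)$. A steady state of entropy $-\infty$ is thus needed only in the limit.

## Chapter 6. QUANTUM LINEAR RESPONSE.

**1. Theorem** (linear response, uniform in $\hbar$).

*Let a system satisfying (A) and (B), reversible or not, depend smoothly on a real parameter $E$. For every $n$ and every smooth $\Phi$, for large $N$ and uniformly for small $E$,*

$$\frac{d^n}{dE^n}\,\omega_N(\hat\Phi)=\frac{d^n}{dE^n}\,\rho(\Phi)+O(\hbar).$$

*The first derivative is*

$$\frac d{dE}\,\omega_N(\hat\Phi)=\sum_{\tau\ge0}\kappa_N(\tau),\qquad\kappa_N(\tau)=\omega_N\big((\partial_E{\cal E}_0)\,{\cal E}_0^\tau\hat\Phi\big).$$

*With $X=\partial_Ef\circ f^{-1}$, there are $C$ and $\theta<1$ independent of $N$ such that*

$$\big|\kappa_N(\tau)-\rho\big(X\cdot\nabla(\Phi\circ f^\tau)\big)\big|\le C\hbar\,\theta^\tau\qquad\hbox{for all }\tau\ge0.\tag{6.1}$$

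The first assertion is contained in Theorem 4.4. Differentiating $\omega_N{\cal E}_0=\omega_N$ gives $(\partial_E\omega_N)(1-{\cal E}_0)=\omega_N\,\partial_E{\cal E}_0$. Apply this to ${\cal E}_0^\tau\hat\Phi$ and sum over $\tau$. Since ${\cal E}_0^\tau\hat\Phi$ tends to a constant and $(\partial_E\omega_N)(1)=0$, we obtain the series.

Because $(\partial_ET_{N,0})1=0$, we have

$$\kappa_N(\tau)=\frac1{2\pi i}\oint_{|\zeta|=\theta_0}\zeta^\tau\Big(\int\Pi_{N,0}\,(\partial_ET_{N,0})\,{\cal R}_N(\zeta)\,\hat\Phi^\flat\,dx\Big)d\zeta .$$

By (4.3) and (4.7), the inner integral is within $O(\hbar)$ of the corresponding classical expression. Since $(\partial_ET_0)u=(X\cdot\nabla u)\circ f$ and $\rho$ is invariant, the classical contour integral equals $\rho(X\cdot\nabla(\Phi\circ f^\tau))$. This proves (6.1). □

The classical terms in (6.1) are those of Ruelle's formula ([23], Theorem 4.4), and they decay exponentially. The number $\kappa_N(\tau)$ is the response, $\tau$ periods later, to a perturbation lasting one period. Hence the quantum susceptibility $\sum_\tau e^{iu\tau}\kappa_N(\tau)$ is holomorphic in a half-plane ${\rm Im}\,u>-c$ that does not shrink with $\hbar$. There it is within $O(\hbar)$ of the classical susceptibility.

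**2. Near equilibrium.**

Let the system depend on parameters $E_\alpha$ and be reversible for each $E$, with

$$\sigma=\sum_\alpha E_\alpha\sigma^\alpha$$

for fixed odd vectors $\sigma^\alpha$. At $E=0$, Lemma 2.4(a) gives ${\rm div}F_t=0$, so that $\rho=dx$. Let ${\cal I}_\alpha^N(E)$ be the steady state mean of the flux $\hbar\sum_j\sigma_j^\alpha n_j(1)$. Put $\psi_\alpha=-\partial_{E_\alpha}\log J|_{E=0}$.

[Such a quantization exists whenever $F_t$ is reversible for all $E$ and equals $X_H$ at $E=0$. In the proof of Proposition 2.5 we then have $\gamma=\sum E_\alpha\gamma_\alpha$. Use one pair of jumps (2.6) for each $\alpha$, with $\gamma_\alpha$ in place of $\gamma$, $\hbar E_\alpha$ in place of $\hbar$, and $\sigma_\pm=\pm E_\alpha$.]

**3. Corollary** (Onsager relations and Green-Kubo formula).

*For large $N$ the matrix $L^N_{\alpha\beta}=\partial_{E_\beta}{\cal I}^N_\alpha(0)$ is symmetric, and*

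$$L_{\alpha\beta}^N=\frac12\sum_{\tau\in{\bf Z}}\int\psi_\alpha\,(\psi_\beta\circ f^\tau)\,dx+O(\hbar).$$

We follow Gallavotti's argument [11]. Let $g(y,E)=P_N(\sum_\alpha y_\alpha\sigma^\alpha)$, computed at the parameter $E$. Then ${\cal I}_\alpha^N=-\partial_{y_\alpha}g(0,E)$. By Lemma 2.4(b), $g(y,E)=g(E-y,E)$. Differentiating this identity in $y_\alpha$ and $E_\beta$ at the origin gives

$$L^N_{\alpha\beta}=\tfrac12\,\partial_{y_\alpha}\partial_{y_\beta}g(0,0),$$

which is symmetric. By Theorem 4.4 we may replace $P_N$ by $P$, with an error $O(\hbar)$.

At $E=0$, Lemma 2.4(a) gives $\Sigma_{\sigma^\alpha}=\psi_\alpha$. This function has mean zero because $\int J\,dx=1$. The second derivative of the pressure is the sum of the correlations [21], which is the stated formula. □

## Chapter 7. WHAT REMAINS OPEN.

Our results concern $C^\infty$ maps of tori homotopic to a symplectic automorphism, and large $N$. The classical theorems hold on any compact manifold carrying a transitive Anosov map, and with finite smoothness. It would be interesting to treat Anosov flows, such as isokinetic flows in negative curvature, where the energy shell itself has to be quantized. We have not looked for a quantum form of the pairing theorem.

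The environment is described here by a Lindblad equation, which we do not derive from Hamiltonian reservoirs. Condition (B) supplies the damping of high frequencies on which Chapter 3 rests. Whether it can be replaced by a hypoellipticity condition is not settled by our argument.
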